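\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathfrak F}
\newcommand{\Gau}{\mathfrak G}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\toweak}{\overset{w}{\underset{n\to\infty}\longrightarrow}}
\newcommand{\Aone}{$({\bf A}_1)$}
\newcommand{\Atwo}{$({\bf A}_2)$}
\newcommand{\RJ}{$({\bf R}_J)$}
\newcommand{\EJ}{$({\bf E}_J)$}
\newcommand{\CJ}{$({\bf C}_J)$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{appl}{Application}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
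\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{ass}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fluctuations of zeros and coefficients]{Fluctuations of zeros and coefficients\\ of random polynomials: Equivalence and optimal scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jalowy and Marynych proved that, for random polynomials of degree $n$ with nonpositive zeros, a limit theorem for the logarithmic potential as an analytic function at a scale $c_n=O(n)$ yields a limit theorem for the logarithms of the bulk coefficients. We find the exact range of this implication. For every limiting zero distribution, it is valid if and only if $\limsup n^{-1}\log c_n$ is smaller than the supremum of the Green potential of that distribution. We then drop analyticity and prove a converse. Fluctuations of the potential on the positive axis are equivalent to fluctuations of the bulk coefficients when $\log c_n=O(\sqrt n)$, and the equivalence extends uniformly to all $n+1$ coefficients when $c_n=O(n)$. Both conditions are optimal. The limit theorems allow complex zeros, in the left half-plane for the bulk and in a sector for the edges. The edges are treated by a deterministic inequality that does not depend on the degree.
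\end{abstract}

\keywords{Exponential profile; logarithmic potential; Green potential; symmetric polynomials; harmonic measure}
\subjclass[2020]{Primary: 60F17; Secondary: 30C15, 31A05, 60B20}
\maketitle

\section{Introduction}

Consider a random polynomial with real coefficients,
\begin{equation}\label{eq:P}
P_n(z)=\sum_{k=0}^n a_{k:n}z^k=a_{n:n}\prod_{j=1}^n(z+\lambda_{j:n}),\qquad a_{n:n}>0 .
\end{equation}
The leading coefficient may be random. If it equals one, then $a_{n-k:n}$ is the $k$-th elementary symmetric polynomial $e_{k:n}$ of the $\lambda_{j:n}$. We encode the zeros and the coefficients by
\[
U_n(z):=\tfrac1n\log P_n(z)\qquad\text{and}\qquad g_n(\alpha):=\tfrac1n\log a_{\lfloor\alpha n\rfloor:n},\quad \alpha\in[0,1].
\]

We first describe the results in the simplest setting, where the $\lambda_{j:n}$ are positive and their empirical law converges to a deterministic law $\mu_\infty$ on $(0,\infty)$. The first order limits of $U_n$ and $g_n$ then determine each other through a Legendre transform \cite{VFO,AFPU,JKM,VA}. It matches the index $\alpha$ with the point $x=\theta(\alpha)$ solving $\int\frac{x}{x+\lambda}\mu_\infty(\dd\lambda)=\alpha$. At second order, one would like to relate the two statements
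\begin{align}
c_n\big(U_n-\widetilde U_n\big)&\toweak\FF,\label{eq:introU}\\
c_n\big(g_n(\alpha)-m_{\lfloor\alpha n\rfloor:n}\big)&\toweak\FF(\theta(\alpha)),\label{eq:introg}
\end{align}
where $c_n\to\infty$ and $\widetilde U_n$, $m_{k:n}$ are suitable deterministic centerings. Jalowy and Marynych \cite{JM} proved that \eqref{eq:introU} implies \eqref{eq:introg}, locally uniformly in $\alpha\in(0,1)$, if $c_n=O(n)$ and \eqref{eq:introU} holds in the space of analytic functions on the right half-plane. We determine how far this can be extended. Put
\[
\gamma_*:=\sup_{x>0}\int\log\Big|\frac{x+\lambda}{x-\lambda}\Big|\,\mu_\infty(\dd\lambda)\in(0,\infty].
\]

\begin{theorem*}[Simplified Theorems \ref{thm:main} and \ref{thm:sharp}]\leavevmode
\begin{enumerate}[(a)]
\item If $\limsup n^{-1}\log c_n<\gamma_*$, then \eqref{eq:introU} for analytic functions on the right half-plane implies \eqref{eq:introg} locally uniformly on $(0,1)$.
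\item If $\log c_n=O(\sqrt n)$, then \eqref{eq:introU} locally uniformly on $(0,\infty)$ is equivalent to \eqref{eq:introg} locally uniformly on $(0,1)$.
\item If $c_n=O(n)$, then \eqref{eq:introU} uniformly on $[0,\infty]$ is equivalent to \eqref{eq:introg} uniformly on $[0,1]$.
\end{enumerate}
For every $\mu_\infty$, each part is false for every sequence $c_n$ that violates its growth condition.
\end{theorem*}

For example, if $\mu_\infty$ is the Marchenko--Pastur law of ratio one, then (a) holds for $c_n=A^n$, $A>1$, exactly when $A<3$. Section~\ref{sec:results} contains the full statements, which admit complex zeros and mass at $0$ and $\infty$, together with formulas for the centering. They are proved in Sections~\ref{sec:proof} and~\ref{sec:sharp}. In Section~\ref{sec:appl} we derive the following consequences.

\begin{appl}[Corollary \ref{cor:iid}]
For independent copies of $\lambda>0$, the functional central limit theorem for $n^{-1/2}\log e_{\lfloor\alpha n\rfloor:n}$ holds on the closed interval $[0,1]$ if and only if $\E\log^2\lambda<\infty$.
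\end{appl}

\begin{appl}[Corollary \ref{cor:matrix}]
Let ${\bf X}$ be an $n\times n$ matrix with i.i.d.\ real entries of mean zero and variance one, and let $0<c<1$. The sum of all principal minors of order $\lfloor\alpha n\rfloor$ of ${\bf I}+\sqrt{c/n}\,{\bf X}$, divided by their number, converges to a lognormal process on $[0,1]$.
\end{appl}

\begin{appl}[Corollary \ref{cor:any}]
Every continuous process on $[0,1]$ starting at zero, for instance Brownian motion, is the limit of the centered processes $\log e_{\lfloor\alpha n\rfloor:n}$ of some real-rooted model.
\end{appl}

\section{Main results}\label{sec:results}

\subsection{Preliminaries}
Let $\HH=\{\operatorname{Re}z>0\}$ and let $\overline\HH$ be its closure in the Riemann sphere. Denote by $\mathcal H$ the set of real polynomials $p(z)=a\prod_j(z+\lambda_j)$ with $a>0$ and $\operatorname{Re}\lambda_j\ge0$. For $0\le\phi<\pi/2$, the subset $\mathcal H_\phi$ is defined by requiring $|\arg\lambda_j|\le\phi$ whenever $\lambda_j\neq0$. Thus $\mathcal H_0$ is the class studied in \cite{JM}. On $\HH$ we use the branch of $\log p$ that is real on $(0,\infty)$.

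The coefficients $p[k]:=[z^k]p(z)$ of $p\in\mathcal H$ are nonnegative, since this holds for each real linear or irreducible quadratic factor. Put
\[
\capa_k(p):=\inf_{x>0}p(x)x^{-k}.
\]
If $k$ lies strictly between the order of vanishing of $p$ at $0$ and $\deg p$, the infimum is attained at the unique solution of $xp'(x)=kp(x)$, which we call the \emph{$k$-th saddle point}. For the two extreme indices we have $p[k]=\capa_k(p)$.

\subsection{Our assumptions}
From now on, $P_n$ in \eqref{eq:P} is a random element of $\mathcal H$, $\mu_n:=\frac1n\sum_j\delta_{\lambda_{j:n}}$, and $c_n\to\infty$ is deterministic. In the definition of $g_n$ we set $\log0:=0$.

\begin{ass}[${\bf A}_1$]
The measures $\mu_n$ converge weakly, in probability, to a deterministic law $\mu_\infty$ on $\overline\HH$ with $\mu_\infty(\HH)>0$.
\end{ass}

For $z\in\HH$ define
\[
\Psi_\infty(z):=\int\log\frac{z+\lambda}{1+\lambda}\,\mu_\infty(\dd\lambda),\qquad
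\Phi_\infty(z):=z\Psi_\infty'(z),\qquad
\gamma_*:=\sup_{z\in\HH}\int\log\Big|\frac{z+\lambda}{z-\bar\lambda}\Big|\,\mu_\infty(\dd\lambda),
\]
where the integrands vanish at $\lambda=\infty$. The last integral is the Green potential of $\mu_\infty$ in $\HH$. For laws on $[0,\infty]$ it does not decrease when $z$ is replaced by $|z|$, so $\gamma_*$ is the constant of the introduction.

For $x>0$ we have $x\Phi_\infty'(x)=\int\operatorname{Re}\frac1{2+x/\lambda+\lambda/x}\,\mu_\infty(\dd\lambda)>0$. Hence $\Phi_\infty$ increases from $\underline m:=\mu_\infty(\{0\})$ to $\overline m:=1-\mu_\infty(\{\infty\})$. We extend its inverse to a continuous map
\[
\theta:[0,1]\to[0,\infty],\qquad \theta=0\text{ on }[0,\underline m],\qquad\theta=\infty\text{ on }[\overline m,1].
\]
In terms of the exponential profile $g$ of \cite{JKM,JM}, we have $\theta=\eee^{-g'}$ and $\theta\,\Phi_\infty'(\theta)=-1/g''$ on the \emph{bulk} $(\underline m,\overline m)$.

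Let $J\subseteq[0,\infty]$ be a nonempty, relatively open interval and let $I:=\theta^{-1}(J)$. The spaces $\mathcal A(\HH)$, $\mathcal C(J)$ and $\mathcal D(I)$ of analytic, continuous and c\`adl\`ag functions carry the topology of uniform convergence on compact sets.

\begin{ass}[${\bf A}_2$]
There are deterministic $\widetilde U_n\in\mathcal A(\HH)$, real on $(0,\infty)$, such that $c_n(U_n-\widetilde U_n)$ converges weakly to $\FF$ in $\mathcal A(\HH)$.
\end{ass}

This is Assumption \Atwo{} of \cite{JM} if $P_n(1)=1$, and their $({\bf A}_3)$ if $P_n$ is monic. Its real counterpart is the following.

\begin{ass}[${\bf R}_J$]
There are deterministic functions $\widetilde U_n$ on $J\cap(0,\infty)$ such that $c_n(U_n-\widetilde U_n)$ extends continuously to $J$ and converges weakly to $\FF$ in $\mathcal C(J)$.
\end{ass}

When $J$ contains $0$ or $\infty$ we need one more condition. It is automatic for positive $\lambda_{j:n}$.

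\begin{ass}[${\bf E}_J$]
For some fixed $\phi<\pi/2$, all $P_n$ belong to $\mathcal H_\phi$ a.s. If $0\in J$, then also $P_n(0)>0$ a.s.
\end{ass}

\subsection{The main result for coefficients}
Given a random element $\FF$ of $\mathcal C(J)$, we say that \CJ{} holds if there are deterministic numbers $m_{k:n}$ such that
\begin{equation}\label{eq:C}
c_n\big(g_n(\alpha)-m_{\lfloor\alpha n\rfloor:n}\big)_{\alpha\in I}\toweak\big(\FF(\theta(\alpha))\big)_{\alpha\in I}\qquad\text{in }\mathcal D(I).
\end{equation}
As the limit is continuous, this is the same as weak convergence in the Polish space $\mathcal C(I)$ after linear interpolation between the points $k/n$.

\begin{theorem}\label{thm:main}
Assume \Aone.
\begin{enumerate}[(a)]
\item Let $J=(0,\infty)$. If $\limsup n^{-1}\log c_n<\gamma_*$, then \Atwo{} implies \CJ.
\item Let $J\subseteq(0,\infty)$. If $\log c_n=O(\sqrt n)$, then \RJ{} and \CJ{} are equivalent.
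\item Let $J$ contain $0$ or $\infty$, and assume \EJ. If $c_n=O(n)$, then \RJ{} and \CJ{} are equivalent.
\end{enumerate}
\end{theorem}

For $J=[0,\infty]$, part (c) covers every index $0\le k\le n$, also when $\mu_\infty$ has atoms at $0$ or $\infty$. None of the growth conditions can be relaxed, even for real zeros.

\begin{theorem}\label{thm:sharp}
Let $\mu_\infty$ be any law on $[0,\infty]$ with $\mu_\infty((0,\infty))>0$. Fix a part of Theorem~\ref{thm:main}, an interval $J$ as in that part, and any $c_n\to\infty$ violating its growth condition. Then there are random polynomials with negative zeros and $P_n(1)=1$ such that
\begin{itemize}
\item $\mu_n\to\mu_\infty$ weakly a.s.;
\item \Atwo{} in case (a), or \RJ{} in cases (b) and (c), holds with $\FF=0$;
\item for no centering does the left-hand side of \eqref{eq:C} converge to a continuous process.
\end{itemize}
\end{theorem}

The centering can be made explicit.

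\begin{proposition}\label{prop:center}
Let the hypotheses of a part of Theorem~\ref{thm:main} hold, including \Atwo{} or \RJ, respectively. Then \eqref{eq:C} holds with each of the following choices.
\begin{enumerate}[(i)]
\item Suppose $\widetilde U_n=\frac1n\log q_n$, where the deterministic $q_n\in\mathcal H$ have degree $n$ and satisfy \Aone, and also \EJ{} in case (c). Take $m_{k:n}=\frac1n\log q_n[k]$. In cases (b) and (c), the limit law of $(q_n)$ may differ from $\mu_\infty$ if it has the same potential $\Psi_\infty$.
\item Given a compact $K\subseteq I$, choose a compact interval $N\subseteq J$ that is a neighborhood of $\theta(K)$ in $[0,\infty]$, and put $\widetilde g_n(\alpha):=\inf_{x\in N\cap(0,\infty)}\{\widetilde U_n(x)-\alpha\log x\}$. If $c_n=o(n/\log n)$, take $m_{k:n}=\widetilde g_n(k/n)$ on $K$. If $c_n=O(n)$ and $K\subset(\underline m,\overline m)$, take
\[
m_{k:n}=\widetilde g_n(k/n)-\tfrac1{2n}\log\big(2\pi n\,x\Phi_\infty'(x)\big),\qquad x=\theta(k/n).
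\]
\item In case (a), if $c_n\ge n$ and $\log c_n=o(n)$, take
\[
m_{k:n}=\frac1n\log\Big(\frac1{2\pi}\int_{-1}^1\eee^{n\widetilde U_n(x\eee^{it})}(x\eee^{it})^{-k}\,\dd t\Big),\qquad x=\theta(k/n).
\]
\item If $0$ is the only median of every $\FF(x)$, as for a centered Gaussian process, take for $m_{k:n}$ any median of $g_n(k/n)$.
\end{enumerate}
\end{proposition}

\begin{remark}[The theorem of Jalowy and Marynych]
The second centering in (ii) is the one used in \cite{JM}, up to $o(1/n)$. Their main theorem is therefore contained in Theorem~\ref{thm:main}(b) and Proposition~\ref{prop:center}(ii). A finer centering is unavoidable at large scales: for $P_n(z)=(1+z)^n$, Stirling's series shows that (ii) has an error of order $n^{-2}$.
\end{remark}

\begin{remark}[The constant $\gamma_*$]
If $\mu_\infty$ has an atom in $\HH$, then $\gamma_*=\infty$ and the condition in (a) reads $\log c_n=O(n)$. For the Marchenko--Pastur law on $[0,4]$, the Green potential vanishes at $0$, has derivative $\frac12\sqrt{1+4/x}-1$ on $(0,4)$, and decreases on $(4,\infty)$. Integrating up to $x=4/3$ gives $\gamma_*=\log3$.
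\end{remark}

\subsection{A comparison inequality for all coefficients}
A bound $|\log(p[k]/q[k])|\le\delta$ for all nonzero coefficients trivially gives $|\log(p/q)|\le\delta$ on $(0,\infty)$. Part (c) rests on a reverse estimate, which needs no limiting zero distribution.

\begin{theorem}\label{thm:compare}
For every $\phi<\pi/2$ there are $C<\infty$ and $\kappa\in(0,1)$ with the following property. Let $p,q\in\mathcal H_\phi$, of any degrees, have $k$-th saddle points $x_p,x_q$. Suppose that $|\log(p(x)/q(x))|\le\delta$ whenever $|\log(x/x_p)|\le1$ or $|\log(x/x_q)|\le1$. Then
\begin{equation}\label{eq:compare}
\Big|\log\frac{p[k]}{q[k]}\Big|\le\delta+C\delta^\kappa .
\end{equation}
In particular, if $|\log(p/q)|\le\delta$ on $(0,\infty)$, then \eqref{eq:compare} holds for every $k$ with $q[k]\ne0$.
\end{theorem}

\begin{remark}[Related literature]
We use exponential tilting in the same way as \cite{JKM,JM}. The underlying sum of independent variables is due to Harper \cite{Harper} for real zeros, and to Lebowitz, Pittel, Ruelle and Speer \cite{LPRS} for the class $\mathcal H$. Versions of \eqref{eq:cf} and \eqref{eq:llt} below appear in \cite{LPRS}. Estimating coefficients through $\capa_k$ is the method of Gurvits \cite{Gurvits}; see \cite{GKL} for bounds free of the total degree. Subharmonic limits of polynomials with positive coefficients were studied by Bergweiler and Eremenko \cite{BE}. The scale $\eee^{-C\sqrt n}$ also arises, by propagating smallness away from an interval, in the work of Borwein, Erd\'elyi and K\'os \cite{BEK}. Real zeros of both signs, treated in the i.i.d.\ case by Major \cite{Major}, lie outside our framework.
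\end{remark}

\section{Applications}\label{sec:appl}
In this section $P_n$ is monic. Since $e_{k:n}=a_{n-k:n}$, the time change becomes $\alpha\mapsto\theta(1-\alpha)$.

\subsection{Independent roots}
Let the $\lambda_{j:n}$ be independent copies of $\lambda\ge0$, where $\underline m=\Prob[\lambda=0]<1$. Put $\ell_x(\lambda):=\log\frac{x+\lambda}{1+x}$, $\ell_\infty:=0$, and $h(\alpha):=\inf_{x>0}\{\E\log(x+\lambda)-(1-\alpha)\log x\}$.

\begin{corollary}\label{cor:iid}
If $\E\log^2(1+\lambda)<\infty$, then
\[
\sqrt n\,\Big(\tfrac1n\log e_{\lfloor\alpha n\rfloor:n}-h\big(\tfrac{\lfloor\alpha n\rfloor}n\big)\Big)\toweak\FF(\theta(1-\alpha))\qquad\text{in }\mathcal D([0,1-\underline m)),
\]
where $\FF$ is centered Gaussian with covariance $\operatorname{Cov}(\ell_x(\lambda),\ell_y(\lambda))$. If $\lambda>0$ a.s., the convergence holds in $\mathcal D([0,1])$ if and only if $\E\log^2\lambda<\infty$.
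\end{corollary}

\begin{proof}
The $\ell_x$ are logarithms of affine functions, so they form a pointwise measurable VC-subgraph class. Such a class is Donsker if it has a square integrable envelope \cite[\S\S2.5--2.6]{vdVW}. For $x\ge x_0>0$ an envelope is $C(x_0)+\log(1+\lambda)$, and for $x\in[0,\infty]$ it is $|\log\lambda|$. The limit has continuous paths because $x\mapsto\ell_x$ is continuous in $L^2$. Hence \RJ{} holds with $c_n=\sqrt n$, $\widetilde U_n(x)=\E\log(x+\lambda)$, and $J=(0,\infty]$ or $J=[0,\infty]$, respectively. Apply Theorem~\ref{thm:main}(c) and Proposition~\ref{prop:center}(ii).

Conversely, $\log e_{n:n}=\sum_j\log\lambda_{j:n}$. A sum of i.i.d.\ variables converges in law after centering and division by $\sqrt n$ only if the variance is finite.
\end{proof}

\begin{remark}[Related literature]
The functional limit theorem in \cite{JM} assumes a logarithmic moment of order $2+\delta$ and holds on the open interval. For limit theorems along a single sequence of indices, see \cite{Szekely,vanEs,vEH,Major}.
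\end{remark}

\subsection{Eigenvalues of non-Hermitian random matrices}
Let ${\bf X}$ be an $n\times n$ matrix whose entries are independent copies of a real variable with mean zero and variance one. Fix $0<c<1$ and let the $\lambda_{j:n}$ be the eigenvalues of ${\bf I}+\sqrt{c/n}\,{\bf X}$. Then $e_{k:n}$ is the sum of the principal minors of order $k$. Put $\xi(w):=\sum_{j\ge1}Z_jw^j/\sqrt j$, with independent standard normal $Z_j$.

\begin{corollary}\label{cor:matrix}
In $\mathcal D([0,1])$,
\[
\binom n{\lfloor\alpha n\rfloor}^{-1}e_{\lfloor\alpha n\rfloor:n}\toweak\sqrt{1-c\alpha^2}\;\eee^{\xi(\sqrt c\,\alpha)} .
\]
\end{corollary}

The same limit was found in \cite{JM} for complex sample covariance matrices.

\begin{proof}
By \cite[Theorems 1.1 and 1.2]{BCG}, the spectral radius of ${\bf X}/\sqrt n$ tends to one in probability, and $\det({\bf I}+w{\bf X}/\sqrt n)$ converges weakly to $\sqrt{1-w^2}\,\eee^{\xi(w)}$, locally uniformly in $|w|<1$. Thus \EJ{} holds for $J=[0,\infty]$, after we replace $P_n$ by $q_n(z):=(1+z)^n$ on an event of vanishing probability. The circular law \cite{TV} gives \Aone{} with the uniform law on $\{|\lambda-1|\le\sqrt c\}$. This law has the same potential $\Psi_\infty$ as $\delta_1$.

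The ratio $P_n(x)/q_n(x)$ is the above determinant at $w=\sqrt c/(1+x)$, so \RJ{} holds with $c_n=n$. Since $1+\theta(1-\alpha)=1/\alpha$, the claim follows from Theorem~\ref{thm:main}(c) and Proposition~\ref{prop:center}(i).
\end{proof}

\subsection{Prescribed fluctuations}
Under \Atwo{} the limit is analytic in the bulk. Real-rootedness itself imposes no such restriction.

\begin{corollary}\label{cor:any}
Let $W$ be a continuous process on $[0,1]$ with $W(0)=0$, and let $c_n=O(n)$. There are positive $\lambda_{j:n}$ satisfying \Aone{} with the uniform law on $[1,2]$, and deterministic $\widetilde e_{k:n}>0$, such that
\[
\frac{c_n}n\log\frac{e_{\lfloor\alpha n\rfloor:n}}{\widetilde e_{\lfloor\alpha n\rfloor:n}}\toweak W(\alpha)\qquad\text{in }\mathcal D([0,1]).
\]
\end{corollary}

\begin{proof}
Let $\rho_j=1+j/n$, $q_n(z)=\prod_{j=1}^n(z+\rho_j)$ and $\widetilde U_n=\frac1n\log q_n$. For $\eta\in\mathcal C([1,2])$ put $\lambda_{j:n}=\rho_j\exp(\eta(\rho_j)/c_n)$. Taylor's formula gives, uniformly in $x\in[0,\infty]$,
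\[
c_n\big(U_n(x)-\widetilde U_n(x)\big)\longrightarrow T\eta(x):=\int_1^2\frac{\rho\,\eta(\rho)}{x+\rho}\,\dd\rho .
\]
A finite signed measure $\nu$ on $[0,\infty)$ that annihilates the range of $T$ satisfies $\int(x+\rho)^{-1}\nu(\dd x)=0$ on $[1,2]$, and hence vanishes. So the range is dense in $\{F\in\mathcal C([0,\infty]):F(\infty)=0\}$. Choose random functions $\eta_M$, each taking finitely many values, such that $T\eta_M$ converges weakly to $\FF:=W(1-\Phi_\infty)$. Use $\eta=\eta_{M_n}$, where $M_n\to\infty$ slowly enough. Then \Aone{} and \RJ{} hold with $J=[0,\infty]$, and Theorem~\ref{thm:main}(c) and Proposition~\ref{prop:center}(i) apply.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We compare two deterministic polynomials and introduce randomness only at the end. The letters $c,C$ denote positive constants that may change from line to line. The classical facts (F1)--(F4) are stated in the Appendix. Throughout,
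\[
b_n:=n/c_n .
\]

\subsection{Exponential tilting}
Let $p\in\mathcal H$ and $x>0$. Splitting $p$ into real linear and irreducible quadratic factors shows that
\[
\Prob[S=k]=p[k]x^k/p(x)
\]
is the law of a sum $S=\sum_iX_i$ of independent $\{0,1,2\}$-valued variables, one for each factor. Its mean and its variance $\sigma^2=\sigma_p^2(x)$ are the first two derivatives of $u\mapsto\log p(\eee^u)$ at $\log x$. In particular, $\E S=k$ at the $k$-th saddle point. From $|\E\eee^{itX_i}|^2\le1-2\Prob[X_i=1]\Prob[X_i\ne1](1-\cos t)$ we get
\begin{equation}\label{eq:cf}
|p(x\eee^{it})|\le p(x)\exp\Big(-\frac{2t^2}{\pi^2}\sum_i\Prob[X_i=1]\Prob[X_i\ne1]\Big),\qquad|t|\le\pi .
\end{equation}
Consider a sequence of such sums with integer means, $\sigma\to\infty$, and $|\E\eee^{itS}|\le\eee^{-c\sigma^2t^2}$ on $[-\pi,\pi]$ for a fixed $c$. Lindeberg's theorem and dominated convergence yield
\begin{equation}\label{eq:llt}
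\sigma\,\Prob[S=\E S]=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\E\eee^{is(S-\E S)/\sigma}\,\dd s\longrightarrow\frac1{\sqrt{2\pi}} .
\end{equation}

\begin{definition}
A deterministic sequence $q_n\in\mathcal H$ with $\deg q_n=n$ is \emph{regular} if it satisfies \Aone{} with a limit law whose potential is $\Psi_\infty$.
\end{definition}

\begin{lemma}\label{lem:regular}
Let $(q_n)$ be regular and put $\Phi_n(x):=xq_n'(x)/(nq_n(x))$.
\begin{enumerate}[(i)]
\item $\frac1n\log(q_n/q_n(1))\to\Psi_\infty$ in $\mathcal A(\HH)$.
\item For $x$ in a compact subset of $(0,\infty)$, $|t|\le\pi$ and large $n$, we have $|q_n(x\eee^{it})|\le q_n(x)\eee^{-cnt^2}$.
\item If $\Phi_n(x_n)\to\alpha\in[0,1]$, then $x_n\to\theta(\alpha)$.
\item If $k/n\to\alpha\in(\underline m,\overline m)$ and $x=\theta(\alpha)$, then $q_n[k]\sim\capa_k(q_n)\big(2\pi nx\Phi_\infty'(x)\big)^{-1/2}$.
\end{enumerate}
\end{lemma}

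\begin{proof}
The kernel defining $\Psi_\infty$ is continuous on $\HH\times\overline\HH$, which gives (i). Some compact subset of $\HH$ contains at least $cn$ of the reflected zeros. Each corresponding factor contributes at least a constant to the sum in \eqref{eq:cf}, which gives (ii).

By (i), $\Phi_n(y)\to\Phi_\infty(y)$ for $y\in(0,\infty)$. This limit is less than $\alpha$ if $y<\theta(\alpha)$ and greater than $\alpha$ if $y>\theta(\alpha)$. As $\Phi_n$ is increasing, (iii) follows. In (iv), the saddle point exists for large $n$ and tends to $x$. There $\sigma^2\sim nx\Phi_\infty'(x)$ by (i), so \eqref{eq:llt} applies by (ii).
\end{proof}

Near the edges the variance need not be large, and we use the following substitute.

\begin{lemma}\label{lem:sector}
Let $p\in\mathcal H_\phi$ and $x>0$. With constants depending only on $\phi$:
\begin{enumerate}[(i)]
\item $\sigma_p^2(x\eee^s)\asymp\sigma_p^2(x)$ for $|s|\le1$;
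\item $|p(x\eee^{it})|\le p(x)\exp(-c\sigma_p^2(x)t^2)$ for $|t|\le\pi$;
\item $p[k]\asymp\capa_k(p)/(1+\sigma_p(x))$ if $x$ is the $k$-th saddle point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $-\lambda_i$ be a zero of the $i$-th factor, let $d_i\in\{1,2\}$ be the degree of that factor, and put $v_i:=\min(x/|\lambda_i|,|\lambda_i|/x)$. Let $A=\{i:|\lambda_i|\ge x\}$. Set $Y_i=X_i$ for $i\in A$ and $Y_i=d_i-X_i$ otherwise. The law of $Y_i$ has weights proportional to $(1,v_i)$ or to $(1,2v_i\cos\arg\lambda_i,v_i^2)$. Therefore
\[
\operatorname{Var}Y_i\asymp\E Y_i\asymp\Prob[Y_i=1]\asymp v_i,\qquad\E Y_i\le1,\qquad\Prob[Y_i=0]\ge\eee^{-2v_i}.
\]
So $\sigma^2\asymp\sum_iv_i$. This gives (i) and, with \eqref{eq:cf}, also (ii).

Part (iii) says that $\Prob[S=k]\asymp1/(1+\sigma)$ when $\E S=k$. The upper bound follows from (ii) by Fourier inversion. The lower bound follows from \eqref{eq:llt} when $\sigma$ exceeds some $\sigma_0(\phi)$. It thus suffices to show $\Prob[S=k]\ge\eee^{-C\sigma^2}$.

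We have $S-k=\sum_{i\in A}Y_i-\sum_{i\notin A}Y_i-d$ for an integer $d$. Assume $d\ge0$; otherwise exchange the roles of $A$ and its complement. Taking expectations gives $d\le\sum_{i\in A}\E Y_i\le C\sigma^2$. Since $\E Y_i\le1$, summing over one index at a time yields
\[
\sum_{i_1,\dots,i_d\in A\text{ distinct}}\E Y_{i_1}\cdots\E Y_{i_d}\ge d(d-1)\cdots1=d!\,.
\]
Hence the event that exactly $d$ of the $Y_i$ with $i\in A$ equal one, while all other $Y_i$ vanish, has probability at least $c^d\prod_i\Prob[Y_i=0]\ge\eee^{-C\sigma^2}$. On this event $S=k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}
Write $\sigma_p=\sigma_p(x_p)$, $\sigma_q=\sigma_q(x_q)$ and $\rho=1+\sigma_q$. Rescaling the variable and multiplying $p,q$ by a common constant, we may assume $x_q=1$ and $q(1)=1$. Put $L_p(u)=\log p(\eee^u)-ku$, and define $L_q$ likewise. By Lemma~\ref{lem:sector}(i),
\begin{equation}\label{eq:quad}
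L_p(\log x_p+s)-\min L_p\asymp\sigma_p^2s^2,\qquad L_q(s)\asymp\sigma_q^2s^2,\qquad|s|\le1 .
\end{equation}

\textbf{A bound for every $\delta$.} Evaluating at the two minimizers gives $|\min L_p-\min L_q|\le\delta$. Hence $L_p(\pm1/\rho)-\min L_p\le C+2\delta$. One of the points $\pm1/\rho$ is at distance at least $1/\rho$ from $\log x_p$. Convexity and \eqref{eq:quad} then give $\sigma_p^2/\rho^2\le C(1+\delta)$. The same holds with $p$ and $q$ exchanged, so Lemma~\ref{lem:sector}(iii) implies
\[
|\log(p[k]/q[k])|\le\delta+\tfrac12\log(1+\delta)+C .
\]
For any fixed $\kappa,\delta_0>0$, this proves \eqref{eq:compare} in the range $\delta\ge\delta_0$.

\textbf{Small $\delta$.} Let $\delta\le1$ and consider the entire function $h(\zeta)=(p(\eee^\zeta)-q(\eee^\zeta))\eee^{-k\zeta}$. For $0<t\le\pi$, consider the rectangle $|\operatorname{Re}\zeta|\le t/\pi$, $0\le\operatorname{Im}\zeta\le2t$. As the coefficients are nonnegative, \eqref{eq:quad} gives $|h|\le4\eee^{C\rho^2t^2}$ on the rectangle, and $|h|\le4\delta\eee^{C\rho^2t^2}$ on its lower side. By scaling, the harmonic measure $\omega>0$ of that side, seen from the center $it$, does not depend on $t$. So (F3) yields
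\begin{equation}\label{eq:h1}
|h(it)|\le4\delta^\omega\eee^{C\rho^2t^2}.
\end{equation}
By conjugation this also holds for negative $t$.

By Lemma~\ref{lem:sector}(i), the second differences $L(1)-2L(0)+L(-1)$ of $L_p$ and $L_q$ are comparable to $\sigma_p^2(1)$ and $\sigma_q^2$. They differ by at most $4$, so $1+\sigma_p^2(1)\ge c\rho^2$. Lemma~\ref{lem:sector}(ii) now gives
\begin{equation}\label{eq:h2}
|h(it)|\le C\eee^{-c\rho^2t^2},\qquad|t|\le\pi .
\end{equation}
Take a geometric mean of \eqref{eq:h1} and \eqref{eq:h2} with a small fixed weight on \eqref{eq:h1}. This gives $|h(it)|\le C\delta^\kappa\eee^{-c\rho^2t^2}$ for some $\kappa\in(0,1)$. Therefore
\[
|p[k]-q[k]|\le\frac1{2\pi}\int_{-\pi}^\pi|h(it)|\,\dd t\le\frac{C\delta^\kappa}\rho\le C\delta^\kappa q[k]
\]
by Lemma~\ref{lem:sector}(iii), and \eqref{eq:compare} follows for $\delta\le\delta_0$.

Finally, if $|\log(p/q)|\le\delta$ on $(0,\infty)$, then $p$ and $q$ have the same degree and the same order at $0$. The two extreme coefficients are compared by letting $x\to0$ and $x\to\infty$.\qed

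\subsection{Comparing two regular sequences}
In this subsection we fix a part of Theorem~\ref{thm:main} and assume its conditions on $J$ and $c_n$. Let $(p_n)$ and $(q_n)$ be regular. In case (a) both have limit law $\mu_\infty$, and in case (c) both satisfy \EJ. Put
\begin{equation}\label{eq:fDelta}
f_n:=\log p_n-\log q_n,\qquad\Delta_n(k):=b_n^{-1}\log\frac{p_n[k]}{q_n[k]} .
\end{equation}
The order of vanishing at $0$ is at most $(\underline m+o(1))n$. So, by Lemmas~\ref{lem:regular}(iv) and~\ref{lem:sector}(iii), both coefficients are positive when $n$ is large and $k/n$ stays in a compact subset of $I$.

\begin{lemma}\label{lem:forward}
Suppose $f_n/b_n\to F$, in $\mathcal A(\HH)$ in case (a) and in $\mathcal C(J)$ otherwise. Then $\Delta_n(\lfloor\alpha n\rfloor)\to F(\theta(\alpha))$ locally uniformly on $I$.
\end{lemma}

\begin{proof}
It suffices to show $\Delta_n(k)\to F(x)$ whenever $k/n\to\alpha\in I$ along a subsequence, where $x=\theta(\alpha)$. We may pass to further subsequences freely. In particular, we may assume that either $\inf b_n>0$ or $b_n\to0$.

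\textbf{The edges.} Let $x\in\{0,\infty\}$. Then we are in case (c), so $\inf b_n>0$. If $k\in\{0,n\}$, then $\Delta_n(k)=f_n(x)/b_n$. Otherwise both saddle points exist, and they tend to $x$ by Lemma~\ref{lem:regular}(iii). Since $F$ is continuous at $x$, Theorem~\ref{thm:compare} applies to $\eee^{-b_nF(x)}p_n$ and $q_n$ with some $\delta_n=o(b_n)$. As $\inf b_n>0$, we also have $\delta_n+C\delta_n^\kappa=o(b_n)$, which is the claim.

\textbf{The bulk with $\inf b_n>0$.} Let $0<x<\infty$. By Lemma~\ref{lem:regular}(iv),
\[
b_n\Delta_n(k)=\log\capa_k(p_n)-\log\capa_k(q_n)+o(1).
\]
The difference on the right lies between the values of $f_n$ at the two saddle points. Both points tend to $x$, and the claim follows.

\textbf{The bulk with $b_n\to0$.} Only cases (a) and (b) remain. Let $x_n\to x$ be the $k$-th saddle point of $q_n$. Dividing $p_n$ and $q_n$ by their values at $x_n$ subtracts $f_n(x_n)/b_n\to F(x)$ from both $f_n/b_n$ and $\Delta_n$. So we may assume $p_n(x_n)=q_n(x_n)=1$ and $F(x)=0$. Put $r_n=p_n-q_n$. Since $q_n[k]x_n^k\ge c/\sqrt n$, Cauchy's formula reduces the claim to
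\begin{equation}\label{eq:goal}
\sqrt n\int_{-\pi}^\pi|r_n(x_n\eee^{it})|\,\dd t=o(b_n).
\end{equation}
The inequality $|\eee^A-\eee^B|\le|A-B|\max(|\eee^A|,|\eee^B|)$ and Lemma~\ref{lem:regular}(ii) give
\begin{equation}\label{eq:central}
|r_n(x_n\eee^{it})|\le|f_n(x_n\eee^{it})|\,\eee^{-cnt^2},\qquad|t|<\pi/2 .
\end{equation}

\textbf{Case (b).} Choose $0<\tau\le1/2$ with $[x\eee^{-3\tau},x\eee^{3\tau}]\subset J$. By Lemma~\ref{lem:regular}(ii), the range $|t|\ge\tau$ contributes $O(\eee^{-cn})=o(b_n)$ to \eqref{eq:goal}.

The function $h_n(\zeta)=f_n(x_n\eee^\zeta)/b_n$ is analytic on the disc $|\zeta|\le2\tau$. It is bounded there by $Cc_n$, by Lemma~\ref{lem:regular}(i), and it is bounded by $C$ on the real diameter. In the upper or lower half-disc, the harmonic measure of the semicircle seen from $\zeta$ is at most $C|\operatorname{Im}\zeta|$ for $|\zeta|\le\tau$. Indeed, it extends by odd reflection to a bounded harmonic function on the disc. Hence (F3) gives
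\[
|h_n(\zeta)|\le C\exp\big(C|\operatorname{Im}\zeta|\log c_n\big)\le C\exp\big(C\sqrt n\,|\operatorname{Im}\zeta|\big),\qquad|\zeta|\le\tau .
\]
The functions $H_n(\zeta)=h_n(\zeta/\sqrt n)$ are therefore locally bounded on $\C$. They tend to $F(x)=0$ on $\R$, and so on all of $\C$ by Vitali's theorem. By \eqref{eq:central}, the range $|t|\le\tau$ contributes at most
\[
b_n\int_{|s|\le\tau\sqrt n}|H_n(is)|\,\eee^{-cs^2}\,\dd s .
\]
Since $|H_n(is)|\le C\eee^{C|s|}$, this is $o(b_n)$ by dominated convergence.

\textbf{Case (a).} For every $\tau<\pi/2$ we have $|f_n(x_n\eee^{it})|\le Cb_n|t|$ for $|t|\le\tau$. By \eqref{eq:central}, this range contributes $O(b_n/\sqrt n)$. We may assume $n^{-1}\log c_n\to\gamma\in[0,\gamma_*)$, so that $b_n=\eee^{-\gamma n+o(n)}$. It remains to find $\tau<\pi/2$ and $\eps>0$ such that, for large $n$,
\begin{equation}\label{eq:tail}
|r_n(x_n\eee^{it})|\le\eee^{-(\gamma+\eps)n},\qquad\tau\le|t|\le\pi .
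\end{equation}

The function
\[
w(z):=\int\log\frac{|z+\lambda|}{|x+\lambda|}\,\mu_\infty(\dd\lambda)
\]
is subharmonic on $\C$ and harmonic on $\HH$. Its integrand is upper semicontinuous in $\lambda\in\overline\HH$ and is at most $\log(1+|z-x|/x)$. Consequently $\frac1n\log|p_n|$ and $\frac1n\log|q_n|$ are locally uniformly bounded above, and their pointwise upper limits are at most $w$. Apply (F1) to $v_n=\frac1n\log|r_n|$. If $v_n\to-\infty$ locally uniformly, then \eqref{eq:tail} is clear. Otherwise a subsequence converges in $L^1_{\rm loc}$ and a.e.\ to a subharmonic function $v$. On compact subsets of $\HH$ we have $|r_n|\le Cb_n|q_n|$. Thus
\begin{equation}\label{eq:v}
v\le w\ \text{ on }\C,\qquad v\le w-\gamma\ \text{ on }\HH .
\end{equation}
These inequalities hold a.e., and hence everywhere because both sides are subharmonic.

We now reflect the second bound into the left half-plane. Fix $s>0$. The function $v(z)-w(2s-\bar z)$ is subharmonic for $\operatorname{Re}z<2s$. It is nonpositive for $\operatorname{Re}z\le s$, since there $|z+\lambda|\le|2s-\bar z+\lambda|$. On the line $\operatorname{Re}z=s$ it is at most $-\gamma$. By (F2) it is at most $-\gamma$ whenever $\operatorname{Re}z\le s$. Letting $s\downarrow0$ and using the upper semicontinuity of $w$, we obtain
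\begin{equation}\label{eq:reflect}
v(z)-w(-\bar z)\le-\gamma,\qquad\operatorname{Re}z\le0 .
\end{equation}
By definition, $\gamma_*=\sup_{\operatorname{Re}z<0}\{w(-\bar z)-w(z)\}$. Since $\gamma<\gamma_*$ and $v\le w$, inequality \eqref{eq:reflect} is strict at some point of the open left half-plane. Its left-hand side is subharmonic there. By the maximum principle, it is therefore strict at \emph{every} such point.

Because $\mu_\infty$ is invariant under conjugation,
\[
2w(z)=\int\log\frac{\big|z^2+2z\operatorname{Re}\lambda+|\lambda|^2\big|}{x^2+2x\operatorname{Re}\lambda+|\lambda|^2}\,\mu_\infty(\dd\lambda).
\]
Hence $w\le0$ on the circle $|z|=x$, and $w(\pm ix)<0$ because $\mu_\infty(\HH)>0$. It follows that $v<-\gamma$ on the closed half-circle $\{|z|=x,\ \operatorname{Re}z\le0\}$. By upper semicontinuity, $v\le-\gamma-2\eps$ on a compact neighborhood of it, for some $\eps>0$. For $\tau$ close to $\pi/2$ and large $n$, this neighborhood contains the arcs in \eqref{eq:tail}. The last assertion of (F1) now gives \eqref{eq:tail}.
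\end{proof}

\begin{lemma}\label{lem:backward}
In cases (b) and (c), let $F\in\mathcal C(J)$ and suppose $\Delta_n(\lfloor\alpha n\rfloor)\to F(\theta(\alpha))$ locally uniformly on $I$. Then $f_n/b_n\to F$ in $\mathcal C(J)$.
\end{lemma}

\begin{proof}
Each $f_n$ is continuous on $J$. So it suffices to prove $f_n(x_n)/b_n\to F(x)$ when $x_n\in(0,\infty)$ tends to $x\in J$. Given $\eps>0$, choose a compact neighborhood $N\subseteq J$ of $x$ on which $|F-F(x)|\le\eps$.

Let $S$ be the tilted sum at $x_n$, for either $p_n$ or $q_n$. By Lemma~\ref{lem:regular}(iii), every limit point of $\E S/n$ belongs to the compact set $\theta^{-1}(x)$, and $\theta^{-1}(N)$ is a neighborhood of that set in $[0,1]$. Hoeffding's inequality gives $\Prob[\theta(S/n)\notin N]=O(\eee^{-cn})$. Therefore
\[
f_n(x_n)=\log\frac{\sum_{k:\,\theta(k/n)\in N}p_n[k]x_n^k}{\sum_{k:\,\theta(k/n)\in N}q_n[k]x_n^k}+O(\eee^{-cn}).
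\]
For large $n$, all indices in these sums satisfy $|\Delta_n(k)-F(x)|\le2\eps$. Since $\eee^{-cn}=o(b_n)$, we get $|f_n(x_n)/b_n-F(x)|\le2\eps+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Assume \Atwo{} or \RJ. As $\mu_\infty$ is deterministic, this convergence holds jointly with \Aone. By (F4), we may suppose that both hold for all $\omega$ in an event $\Omega_0$ of probability one, on which \EJ{} also holds in case (c). Fix $\omega_0\in\Omega_0$ and put $q_n:=P_n(\omega_0)$ and $F_0:=\FF(\omega_0)$. For each $\omega\in\Omega_0$, the pair $p_n=P_n(\omega)$, $q_n$ satisfies $f_n/b_n\to\FF(\omega)-F_0$. Lemma~\ref{lem:forward} gives \eqref{eq:C}, almost surely, with
\[
m_{k:n}=\tfrac1n\log q_n[k]-c_n^{-1}F_0(\theta(k/n)).
\]

Conversely, assume \CJ{} in case (b) or (c). Apply (F4) to \Aone{} and \eqref{eq:C}, and define $q_n$ and $F_0$ as before. Now $\Delta_n(\lfloor\alpha n\rfloor)\to(\FF(\omega)-F_0)(\theta(\alpha))$ locally uniformly on $I$. Lemma~\ref{lem:backward} gives \RJ{} with $\widetilde U_n=\frac1n\log q_n-F_0/c_n$.\qed

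\begin{proof}[Proof of Proposition \ref{prop:center}]
We keep the first coupling above. Let $k/n\to\alpha\in I$ and $x=\theta(\alpha)$.

(i) Apply Lemma~\ref{lem:forward} to $P_n(\omega)$ and the given $q_n$.

(ii) Let $\alpha\in K$. Put $A_n(y)=U_n(y)-\frac kn\log y$, and define $\widetilde A_n$ in the same way from $\widetilde U_n$. Then $A_n-\widetilde A_n\to0$ uniformly on $N$. As a function of $\log y$, $A_n$ is convex, and its derivative tends to $\Phi_\infty(y)-\alpha$, which has the sign of $y-x$. Hence points that minimize $A_n$ or $\widetilde A_n$ over $N\cap(0,\infty)$ up to an error $o(1/c_n)$ must tend to $x$. Comparing the two functions at such points gives
\[
c_n\big(\tfrac1n\log\capa_k(P_n)-\widetilde g_n(k/n)\big)\longrightarrow\FF(x).
\]
In the bulk, Lemma~\ref{lem:regular}(iv) gives both formulas. At the edges, Lemma~\ref{lem:sector}(iii) gives $\log a_{k:n}=\log\capa_k(P_n)+O(\log n)$, which suffices for the first one.

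(iii) Put $q_n=P_n(\omega)$ and $f_n=n\widetilde U_n-\log q_n$. Then $f_n/b_n\to-\FF$ in $\mathcal A(\HH)$, and $b_n\le1$. The expression inside the logarithm is real, and equals $\frac1{2\pi i}\int q_n(z)\eee^{f_n(z)}z^{-k-1}\dd z$ over an arc of radius $\theta(k/n)$. Move the arc radially to the saddle point $x_n$ of $q_n$. Both radii tend to $x$. So, by Lemma~\ref{lem:regular}(i), (ii) and (iv), the two radial segments contribute $O(\eee^{-cn})q_n[k]$. On the new arc, $\eee^{f_n(z)}=\eee^{f_n(x_n)}(1+O(b_n|t|))$. The same lemma then shows that the integral equals
\[
q_n[k]\,\eee^{f_n(x_n)}\big(1+O(b_n/\sqrt n)+O(\eee^{-cn})\big)=q_n[k]\exp\big(-b_n\FF(x)+o(b_n)\big).
\]

(iv) For any centering satisfying \eqref{eq:C}, the variables $c_n(g_n(k/n)-m_{k:n})$ converge in law to $\FF(x)$. Hence their medians tend to $0$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
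We construct two deterministic sequences $p_n,q_n$ with negative zeros and limit law $\mu_\infty$. In the notation \eqref{eq:fDelta}, they will have two properties:
\begin{itemize}
\item $f_n/b_n\to0$, in $\mathcal A(\HH)$ in case (a) and in $\mathcal C(J)$ otherwise;
\item along a subsequence, there are indices $k,k'$ such that $k/n$ and $k'/n$ tend to the same point of $I$ and $|\Delta_n(k)-\Delta_n(k')|\ge1/2$.
\end{itemize}
This suffices. Let $P_n$ be $p_n/p_n(1)$ or $q_n/q_n(1)$, each with probability $1/2$. The first property gives \Atwo{} or \RJ{} with $\FF=0$. If the left-hand side of \eqref{eq:C} had a continuous limit, its increment between $k/n$ and $k'/n$ would tend to zero in probability, and hence for both realizations. This contradicts the second property.

We work along a subsequence on which $n^{-1}\log c_n\to\gamma\in[\gamma_*,\infty]$ in case (a), $n^{-1/2}\log c_n\to\infty$ in case (b), and $c_n/n\to\infty$ in case (c). In each case $b_n\to0$. Outside the subsequence we take $p_n=q_n$.

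\subsection{Well separated zeros}
Let $\nu$ be the image of $\mu_\infty$ under the logarithm, and let $\mathcal K(s)=\log\coth(|s|/2)$. This kernel is integrable and decreasing in $|s|$, and $\sup\mathcal K*\nu=\gamma_*$.

For an integer $M\ge2$, convolve $(1-1/M)\nu|_{[-M,M]}$ with the uniform law on $[0,1/M]$. The convolution of the resulting measure with $\mathcal K$ is at most $\min\{(1-1/M)\gamma_*,M\|\mathcal K\|_1\}<\gamma_*$. Complete it to a probability measure $\nu_M$ by spreading the mass $\nu([-\infty,-M))$ uniformly over $[-M-T,-M]$ and the remaining mass uniformly over $[M,M+T]$. For $T=T(M)$ large enough,
\[
\gamma_M:=\sup\mathcal K*\nu_M<\gamma_* .
\]
The law $\nu_M$ has compact support and a density bounded by some $D_M$. Also $\nu_M\to\nu$ weakly on $[-\infty,\infty]$.

Choose real numbers $u_0<s_1<u_1<\dots<s_n<u_n$, where $s_i$ is an $(i-\frac12)/n$-quantile and $u_j$ is a $j/n$-quantile of $\nu_M$. Then
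\begin{equation}\label{eq:gap}
|u_j-s_i|\ge|j-i+\tfrac12|/(nD_M).
\end{equation}
Put $y_j=\eee^{u_j}$ and $q_n(z)=\prod_i(z+\eee^{s_i})$. For a parameter $t$, put
\[
p_n(z):=q_n(z)+\frac{b_n}2\big(q_n(z\eee^{it})+q_n(z\eee^{-it})\big),\qquad\text{so that}\quad p_n[k]=q_n[k](1+b_n\cos kt).
\]
The values $q_n(-y_j)$ alternate in sign. Suppose that
\begin{equation}\label{eq:sign}
b_n|q_n(-y_j\eee^{it})|<|q_n(-y_j)|,\qquad0\le j\le n .
\end{equation}
Then $p_n$ has exactly one zero in each interval $(-y_j,-y_{j-1})$. For both polynomials, the empirical law of the logarithms of the reflected zeros is then within Kolmogorov distance $1/n$ of $\nu_M$.

We check \eqref{eq:sign} below for each fixed $M$ and all large $n$. We may then let $M=M_n\to\infty$ slowly, and both sequences have limit law $\mu_\infty$. Note that $\Delta_n(k)=\cos kt+o(1)$, uniformly in $k$.

\subsection{The three counterexamples}
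\textbf{Case (a).} Take $t=\pi$. Each interval $[s_i,s_{i+1}]$ has $\nu_M$-mass $1/n$. Using the monotonicity of $\mathcal K$, and \eqref{eq:gap} for the at most two points $s_i$ adjacent to $u_j$, we get
\[
\log\frac{q_n(y_j)}{|q_n(-y_j)|}=\sum_i\mathcal K(u_j-s_i)\le n\gamma_M+2\mathcal K\Big(\frac1{2nD_M}\Big)=n\gamma_M+O(\log n).
\]
Since $\gamma_M<\gamma$, \eqref{eq:sign} holds for large $n$. We have $p_n(z)/q_n(z)=1+b_nq_n(-z)/q_n(z)$. On a compact subset of $\HH$, every factor of $q_n(-z)/q_n(z)$ has modulus at most $1$, and at least $cn$ of them have modulus at most $1-c$. So $f_n/b_n\to0$ in $\mathcal A(\HH)$, while $\Delta_n(k)=(-1)^k+o(1)$.

\textbf{Case (b).} Take $t=M/\sqrt n$. By \eqref{eq:gap},
\[
\frac{|q_n(-y_j\eee^{it})|}{|q_n(-y_j)|}=\prod_i\Big(1+\frac{\sin^2(t/2)}{\sinh^2((u_j-s_i)/2)}\Big)^{1/2}\le\prod_{l\ge1}\Big(1+\frac{(tnD_M)^2}{(l-\frac12)^2}\Big)=\cosh\big(\pi MD_M\sqrt n\big).
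\]
Since $n^{-1/2}\log c_n\to\infty$, \eqref{eq:sign} holds for large $n$. We may assume $M_n=o(\sqrt n)$. By Lemma~\ref{lem:regular}(ii), $|f_n|/b_n\le C\eee^{-cM_n^2}\to0$ on compact subsets of $(0,\infty)$. On the other hand, $\cos kt$ oscillates by $2-o(1)$ over each period, and the period is $2\pi/t=o(n)$.

\textbf{Case (c).} By the symmetry $p(z)\mapsto z^np(1/z)$, we may assume $0\in J$. Let $R$ be a monic polynomial with $2M$ distinct zeros in $[-2,-1]$. Its $M$-th saddle point lies in $[1,2]$, where $\sigma_R^2\ge4M/9$. Lemma~\ref{lem:sector}(iii) gives
\begin{equation}\label{eq:R}
R[M]x^M/R(x)\le C/\sqrt M,\qquad x>0 .
\end{equation}
For fixed $M$ and large $n$, the polynomial $\widetilde R(z)=R(z)+b_nR[M]z^M$ still has $2M$ negative zeros. Let $M=M_n\to\infty$ so slowly that this remains true and $M_n=o(n)$. Choose monic $Q_n$ of degree $n-2M_n$, with negative zeros and limit law $\mu_\infty$. Put
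\[
q_n(z)=R(z/\eps_n)Q_n(z),\qquad p_n(z)=\widetilde R(z/\eps_n)Q_n(z).
\]
By \eqref{eq:R}, $f_n/b_n\to0$ uniformly on $[0,\infty]$, whatever $\eps_n>0$ is. Clearly $\Delta_n(0)=0$. For fixed $n$, the ratio $p_n[M_n]/q_n[M_n]$ tends to $1+b_n$ as $\eps_n\downarrow0$. So we can choose $\eps_n$ such that $\Delta_n(M_n)\to1$.\qed

\section{Appendix}
We have used the following classical results.

\begin{enumerate}[(F1)]
\item \emph{Compactness and Hartogs' lemma} \cite[Theorem 4.1.9]{Hormander}. Let $v_n$ be subharmonic on $\C$ and locally uniformly bounded above. Either $v_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$. Along that subsequence, $\limsup_n\max_Kv_n\le\max_Kv$ for every compact $K$.
\item \emph{Extended maximum principle} \cite[Theorem 3.6.9]{Ransford}. Let $v$ be subharmonic and bounded above on a half-plane. If its upper limit at every finite boundary point is at most $a$, then $v\le a$.
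\item \emph{Two-constants theorem} \cite[Theorem 4.3.7]{Ransford}. Let $h$ be analytic near the closure of a rectangle or half-disc, with $|h|\le B$ on the domain and $|h|\le A$ on a boundary arc. Then $|h(\zeta)|\le A^\omega B^{1-\omega}$, where $\omega$ is the harmonic measure of the arc seen from $\zeta$.
\item \emph{Extended Skorokhod coupling} \cite[Corollary 6.12]{Kallenberg}. Let $\eta,\eta_n$ be random elements of Borel spaces, and let $T,T_n$ be measurable maps into a Polish space such that $T_n(\eta_n)\to T(\eta)$ in law. Then there are copies of $\eta$ and of each $\eta_n$ on one probability space for which this convergence holds almost surely.
\end{enumerate}

\end{document}
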